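\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{tikz}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\Ch}{\mathrm{Ch}}

\title[Elementary displacements of monotone Lagrangians]{Elementary displacements of monotone Lagrangians in $\CP^3(\sqrt2)$ and $Q^4(\sqrt2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lou and Zhang that the monotone Lagrangian $L^P_{0,2}\cong S^1\times S^2$ in $\CP^3(\sqrt2)$ is displaceable. The displacement is a radial translation by $1/4$ in the standard Darboux ball, followed by an exchange of two coordinates, and it is verified by the inequality of arithmetic and geometric means. A comparison of coordinate norms also gives their second theorem, the displaceability of $L^{Q,\Ch}_{1,2}\subset Q^4(\sqrt2)$.
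\end{abstract}

\maketitle

\section{Introduction}

Many familiar monotone Lagrangians, such as the Clifford and Chekanov tori in $\CP^2$, meet every Hamiltonian image of themselves. Oakley and Usher \cite{OU} found that this fails for many of their \emph{generalized Polterovich Lagrangians}, which live in projective spaces and quadrics. Brendel and Piccirilli \cite{BP} described these examples by symplectic reduction and added a second family, the \emph{Chekanov-Oakley-Usher Lagrangians}.

We call a Lagrangian $L$ \emph{displaceable} if $\phi(L)\cap L=\emptyset$ for some Hamiltonian diffeomorphism $\phi$ of the ambient manifold. Table~\ref{tab:known} records what is known for the two families that concern us. In each of them the last case was settled by Lou and Zhang \cite{LZ}.

\begin{table}[htbp]
\centering
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{@{}llcl@{}}
\toprule
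Family & $(k,m)$ & Displaceable & References\\
\midrule
$L^P_{k,m}\subset\CP^{k+m+1}$
 & $(0,1)$, $(1,1)$ & no & \cite{ChS,OU}\\
 & $(0,2)$ & yes & \cite[Theorem 1.1]{LZ}\\
 & all others & yes & \cite[Theorem 1.4(ii)]{OU}\\
\midrule
$L^{Q,\Ch}_{k,m}\subset Q^{k+m+1}$
 & $(0,1)$, $(1,1)$ & no & \cite{ChS,OU,BP,BPquadric}\\
 & $(1,2)$ & yes & \cite[Theorem 1.2]{LZ}\\
 & all others & yes & \cite[Corollary 3.22]{BP}\\
\bottomrule
\end{tabular}
\medskip
\caption{The monotone members of the two families, for $0\le k\le m$ and $m\ge1$.}
\label{tab:known}
\end{table}

Our purpose is to give a simpler proof of their main result.

\begin{theorem}[Lou--Zhang]\label{thm:P}
There is a Hamiltonian diffeomorphism of $\CP^3(\sqrt2)$ which displaces the monotone Lagrangian $L^P_{0,2}\cong S^1\times S^2$.
\end{theorem}

The proof ends by comparing the sizes of two coordinates. Their result on the quadric can be checked in the same way, so we include it.

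\begin{theorem}[Lou--Zhang]\label{thm:Q}
There is a Hamiltonian diffeomorphism of $Q^4(\sqrt2)$ which displaces the monotone Lagrangian $L^{Q,\Ch}_{1,2}$.
\end{theorem}

\subsection{Generalized Polterovich submanifolds}

We write $\CP^n(\sqrt2)$ for the quotient of the sphere $\{|z|^2=2\}\subset\C^{n+1}$ by $S^1$, with the symplectic form induced from $\C^{n+1}$. Two standard facts will be used. First, unitary matrices act on $\CP^n(\sqrt2)$ by Hamiltonian diffeomorphisms. Second, the map
\begin{equation}\label{eq:chart}
B=\bigl\{w=p+iq\in\C^n \bigm| |w|^2<2\bigr\}\longrightarrow\CP^n(\sqrt2),
\qquad w\longmapsto\bigl[\sqrt{2-|w|^2}:w\bigr],
\end{equation}
is a symplectic embedding for the form $\sum_j dp_j\wedge dq_j$ on $B$.

\begin{definition}[{\cite[Proposition 7.2]{OU}}]\label{def:P}
For $0<r<1$, the \textbf{generalized Polterovich Lagrangian} $L^P_{k,m,r}\subset\CP^{k+m+1}(\sqrt2)$ consists of the points $[ux:vy]$, where $x\in S^k\subset\R^{k+1}$, $y\in S^m\subset\R^{m+1}$, and $u,v\in\C$ satisfy
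\[
|u|^2+|v|^2=2,\qquad |u^2+v^2|^2=4(1-r^2).
\]
\end{definition}

Both conditions are unchanged when $u$ and $v$ are multiplied by a common phase. Fixing that phase by $v\ge0$ gives the formula in \cite[Definition 1.3]{LZ}. For $(k,m)=(0,2)$ the monotone member has $r=1/2$, that is,
\begin{equation}\label{eq:L}
L^P_{0,2}=\bigl\{[u:vy]\bigm| |u|^2+|v|^2=2,\ |u^2+v^2|^2=3,\ y\in S^2\bigr\}.
\end{equation}

Oakley and Usher showed that the Floer homology of $L^P_{0,2}$ vanishes \cite[Corollary 8.3]{OU} and asked whether it is displaceable. To answer this, Lou and Zhang regard it as the lift of a curve in the reduced space of an $\mathrm{SO}(3)$-action. They solve for a matrix $U\in\mathrm{SU}(4)$ that moves part of the zero level of the moment map off that level. A comparison of areas produces a second curve whose lift lies in this part. They then use the fact that curves enclosing equal areas are Hamiltonian isotopic, and lift the isotopy to $\CP^3(\sqrt2)$ by the method of \cite[Proposition 7.6]{OU}.

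We keep their plan of a deformation followed by a unitary map, but work directly from \eqref{eq:L}. Our observation is that the single function
\[
H(p,q)=-\frac{\langle p,q\rangle}{|q|}
\]
in the chart \eqref{eq:chart} performs the whole deformation. Its flow moves each point of $L^P_{0,2}$ along a straight line, so the result can be read off. Thus the reduced space, the area computation, the isotopy theorem for curves and the lifting argument are not needed. In place of $U$ and the moment map we use a transposition of two coordinates.

The use of a transposition is not new. Biran, Entov and Polterovich \cite[Lemma 5.1]{BEP} displace toric fibres by permuting homogeneous coordinates. Small non-monotone Chekanov tori in $\CP^2$ are displaced in the same way once their defining curve is suitably chosen; see Tonkonog and Vianna \cite[Proposition 3.4]{TV} and Keren Yaar \cite[Section 3]{KY}. Our coordinates $z_\pm$ are the usual ones that diagonalize a plane rotation; compare Gadbled's identification of two models of the Chekanov torus \cite{Gad}. In these coordinates the function estimated in \cite[Proposition 2.1]{LZ} is $\frac12(|z_0|^2-|z_+|^2)$, which explains why the threshold $|z_0|^2>2/3$ occurs in both proofs.

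\subsection{Chekanov-Oakley-Usher Lagrangians}

Let $Q^4(\sqrt2)\subset\CP^5(\sqrt2)$ be the quadric $z_0^2+\dots+z_5^2=0$. The group $\mathrm{SO}(6)$ acts on it by Hamiltonian diffeomorphisms. We need only one member of the family constructed in \cite{BP}, and we write it in the coordinates of \cite[Definition 1.4]{LZ}.

\begin{definition}[{\cite[Definition 3.20 and Proposition 3.21]{BP}}]\label{def:Q}
Let $\Gamma$ be the boundary of a smoothly embedded disk of area $\pi/2$ in the cylinder $\bigl((0,1)\times\R/\pi\mathbb Z,\ ds\wedge d\theta\bigr)$. The monotone \textbf{Chekanov-Oakley-Usher Lagrangian} $L^{Q,\Ch}_{1,2}$ consists of the points
\begin{equation}\label{eq:Q}
\bigl[\sqrt{1-s^2}:(i\cos\theta-s\sin\theta)x:(s\cos\theta+i\sin\theta)y\bigr]
\end{equation}
with $(s,\theta)\in\Gamma$, $x\in S^1\subset\R^2$ and $y\in S^2\subset\R^3$.
\end{definition}

As in \cite{BP,LZ}, this defines a Lagrangian up to Hamiltonian isotopy: any two choices of $\Gamma$ are related by a compactly supported Hamiltonian isotopy of the cylinder, which lifts to $Q^4(\sqrt2)$ because the cylinder is a symplectic quotient of an open subset of the quadric. The proof of Theorem~\ref{thm:Q} in \cite{LZ} is already short. We use their position of $\Gamma$ and their rotation, and only replace the moment map computation by a comparison of two norms.

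\section{Proof of main theorems}

We first move $L^P_{0,2}$ to a position where its first homogeneous coordinate is large. Figure~\ref{fig:shift} illustrates the motion.

\begin{proposition}\label{prop:shift}
There is a Hamiltonian diffeomorphism $\psi$ of $\CP^3(\sqrt2)$ such that every point of $\psi(L^P_{0,2})$ has the form $[u':v'y]$ with
\[
y\in S^2,\qquad |u'|^2+|v'|^2=2,\qquad |u'|^2>\frac23 .
\]
\end{proposition}

\begin{proof}
Let $[u:vy]$ be as in \eqref{eq:L}. Then $u\ne0$, since otherwise $|u^2+v^2|^2=4$. Choose the phase so that $u>0$, and write $v=a+ib$. Replacing $(v,y)$ by $(-v,-y)$ if necessary, we may assume $b\ge0$. Now
\[
3=|u^2+v^2|^2=(u^2+|v|^2)^2-4u^2b^2=4-4u^2b^2 .
\]
Hence $ub=1/2$, and $b>1/4$ because $u<2$. In the chart \eqref{eq:chart} our point is $(p,q)=(ay,by)$.

On $B\cap\{q\ne0\}$, Hamilton's equations for $H=-\langle p,q\rangle/|q|$ are
\[
\dot q=\frac{\partial H}{\partial p}=-\frac{q}{|q|},\qquad
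\dot p=-\frac{\partial H}{\partial q}=\frac{p}{|q|}-\frac{\langle p,q\rangle\,q}{|q|^3}.
\]
The last expression vanishes when $p$ is a multiple of $q$, so the trajectory of our point is
\[
\bigl(p(t),q(t)\bigr)=\bigl(ay,(b-t)y\bigr),\qquad 0\le t\le\tfrac14 .
\]
It stays in $B\cap\{q\neq0\}$, since $0<b-t\le b$. These segments sweep out a compact set, as $L^P_{0,2}$ is compact. Multiply $H$ by a cutoff function that equals $1$ near this set and has compact support in $B\cap\{q\ne0\}$. Extend the product by zero to $\CP^3(\sqrt2)$, and let $\psi$ be the time-$\frac14$ map of its flow.

Then $\psi([u:vy])=[u':v'y]$, where $v'=a+i(b-\frac14)$ and $u'=\sqrt{2-|v'|^2}$. By $u=1/(2b)$ and the inequality of arithmetic and geometric means,
\[
|u'|^2=u^2+\frac b2-\frac1{16}
=\frac14\Bigl(\frac1{b^2}+b+b\Bigr)-\frac1{16}
\ \ge\ \frac34-\frac1{16}=\frac{11}{16}>\frac23. \qedhere
\]
\end{proof}

\begin{figure}[htbp]
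\centering
\begin{tikzpicture}[scale=2.6,font=\small]
  \draw[gray] (-1.5,0) -- (1.5,0);
  \draw[gray] (1.4142,0) arc[start angle=0,end angle=180,radius=1.4142];
  \draw[gray] (1.1547,0) arc[start angle=0,end angle=180,radius=1.1547];
  \draw[thick,dashed] plot[domain=0:360,samples=121,variable=\t]
     ({cos(\t)},{(sin(\t)+sqrt(sin(\t)*sin(\t)+2))/2});
  \draw[thick] plot[domain=0:360,samples=121,variable=\t]
     ({cos(\t)},{(sin(\t)+sqrt(sin(\t)*sin(\t)+2))/2-0.25});
  \draw[->] (0,0.345) -- (0,0.135) node[midway,right] {$\tfrac14$};
  \node[below] at (0,0) {$0$};
  \node[below] at (1.1547,0) {$\sqrt{4/3}$};
  \node[below] at (-1.4142,0) {$-\sqrt2$};
\end{tikzpicture}
\caption{The values of $v=a+ib$ on $L^P_{0,2}$ (dashed). After translation by $-i/4$ (solid) they lie in the disk $|v|^2<4/3$.}
\label{fig:shift}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:P}]
Put $z_\pm=(z_1\pm iz_2)/\sqrt2$, so that $(z_0,z_+,z_-,z_3)$ are unitary coordinates on $\C^4$. Let $\sigma$ be the Hamiltonian diffeomorphism of $\CP^3(\sqrt2)$ that exchanges $z_0$ and $z_+$. At any point $[u:vy]$ with $y\in S^2$ we have
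\[
|z_+|^2=|z_-|^2=\tfrac12|v|^2(y_1^2+y_2^2)\le\tfrac12|v|^2 .
\]
In particular $|z_+|=|z_-|$ on $L^P_{0,2}$. On $\psi(L^P_{0,2})$, Proposition~\ref{prop:shift} gives
\[
|z_-|^2\le\tfrac12|v'|^2<\tfrac23<|z_0|^2 .
\]
Therefore $|z_+|>|z_-|$ on $\sigma(\psi(L^P_{0,2}))$, and $\sigma\circ\psi$ displaces $L^P_{0,2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Q}]
The rectangle $(0,1)\times(-\pi/2,\pi/2)$ has area $\pi$, so we may choose the disk in Definition~\ref{def:Q} inside it. Write the vector in \eqref{eq:Q} as $(z',z'')\in\C^3\times\C^3$. Then $|z'|^2+|z''|^2=2$ and
\[
|z''|^2=s^2\cos^2\theta+\sin^2\theta<1,
\]
because $s<1$ and $\cos\theta\ne0$. Hence $|z'|>|z''|$ on $L^{Q,\Ch}_{1,2}$. The element $(z',z'')\mapsto(z'',-z')$ of $\mathrm{SO}(6)$ reverses this inequality, so it displaces $L^{Q,\Ch}_{1,2}$.
\end{proof}

\end{document}
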